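\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\K}{\mathbb{K}}
\newcommand{\Uqsl}{U_q(\mathfrak{sl}_2)}
\newcommand{\ospq}{\mathfrak{osp}_q(1\vert 2)}
\newcommand{\br}[1]{\langle #1\rangle}

\title{A Cayley--Hamilton Proof of the Higher Rank Relations\\ for the Askey--Wilson and $q$-Bannai--Ito Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Clercq established a family of commutation and $q$-commutation relations between the generators of the higher rank Askey--Wilson algebra inside $\Uqsl^{\otimes n}$. We give a short, self-contained proof of these relations. Each generator is written as $q^{-1}T+qT^{-1}$, where $T$ is an ordered product of $2\times2$ matrices, and the relations then follow from one elementary identity in an arbitrary associative algebra. The proof uses neither $R$-matrices nor skein theory, and it does not assume the rank one relations. It also applies to the higher rank $q$-Bannai--Ito algebra.
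\end{abstract}

\section{Introduction}

Zhedanov's Askey--Wilson algebra \cite{Zh} encodes the bispectrality of the Askey--Wilson polynomials. It also governs the recoupling of three representations of $\Uqsl$, since the intermediate Casimir elements in $\Uqsl^{\otimes3}$ satisfy its defining relations \cite{GZ,Hu}. De Bie, De Clercq and van de Vijver \cite{DDV} extended this picture to $n$ tensor factors. They attached an element $\Lambda_A\in\Uqsl^{\otimes n}$ to every $A\subseteq\{1,\dots,n\}$, and defined the higher rank Askey--Wilson algebra ${\rm AW}(n)$ as the algebra generated by these elements.

De Clercq \cite{DC} proved two theorems about ${\rm AW}(n)$. The first says that $\Lambda_A$ and $\Lambda_B$ commute whenever $B\subseteq A$. The second gives three families of pairs $(A,B)$ for which
\begin{equation}\label{star}
[\Lambda_A,\Lambda_B]_q=\big(q^{-2}-q^2\big)\Lambda_{(A\cup B)\setminus(A\cap B)}+\big(q-q^{-1}\big)\big(\Lambda_{A\cap B}\Lambda_{A\cup B}+\Lambda_{A\setminus B}\Lambda_{B\setminus A}\big),\tag{$\ast$}
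\end{equation}
where $[X,Y]_q=qXY-q^{-1}YX$. The original proof starts from the rank one relations and a list of directly computed commutators, and proceeds by nested inductions through nine fundamental cases.

Two other approaches have appeared since. Cooke and Lacabanne \cite{CL} gave a much shorter, diagrammatic proof. It rests on their isomorphism between ${\rm AW}(n)$ and the skein algebra of a punctured sphere, which is built from braided tensor products, the reflection equation algebra and stated skein algebras. Cramp\'e, Frappat, Poulain d'Andecy and Ragoucy \cite{CFPR} defined an abstract algebra that surjects onto ${\rm AW}(n)$, and recovered many of the relations from its coproduct maps and braid group automorphisms.

In this paper we prove both theorems directly from the definition of $\Lambda_A$. We write down invertible $2\times2$ matrices $T_1,\dots,T_n$ over $\Uqsl^{\otimes n}$ such that
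\begin{equation}\label{intro}
\Lambda_A=q^{-1}T_{a_1}\cdots T_{a_m}+q\,(T_{a_1}\cdots T_{a_m})^{-1}\qquad\text{for }A=\{a_1<\dots<a_m\}.
\end{equation}
Once this is known, \eqref{star} becomes a statement about products of invertible elements. All three families turn out to be substitutions in one identity, Lemma~\ref{key}, which also yields the commutation theorem. The only calculations are a few products of $2\times 2$ matrices and the short expansion that proves this identity.

Several ingredients are known. Our triangular matrices are rescaled $L$-operators \cite{FRT}, their product is the reflection equation matrix of \cite{RS}, and \eqref{intro} is a form of the quantum Cayley--Hamilton identity \cite[Section~3.5]{Is}. The $T_i$ are, up to conventions, the matrices that occur in Alekseev's map \cite{Al,BR}, and the same structure underlies \cite{CL}. That the coaction defining $\Lambda_A$ is a conjugation was observed in \cite{CGVZ}, and the rank one relations were derived from partial traces of $R$-matrices in \cite[Appendix~B]{CVZ}. The proof of Lemma~\ref{key} is close in spirit to a computation of Ito and Terwilliger in the rank one double affine Hecke algebra \cite[Section~5]{IT}. Filling the holes of a set by means of \eqref{star} is a device used in \cite{DC,CFPR}. What we believe to be new is that \eqref{intro} and a few evident commutations already force both theorems. No result of the papers just mentioned is needed for the proofs.

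Section~\ref{s2} recalls the generators and proves \eqref{intro}. The theorems are stated in Section~\ref{s3}. Section~\ref{s4} contains the identity, from which the theorems are deduced in Sections~\ref{s5} and~\ref{s6}. Section~\ref{s7} treats the $q$-Bannai--Ito algebra.

\section{Defining the higher rank generators}\label{s2}

Fix a field $\K$ and a nonzero $q\in\K$ with $q^4\neq1$. This includes the setting of \cite{DC}, where $q$ is not a root of unity. We put $\theta=q-q^{-1}$ and $[i;j]=\{i,i+1,\dots,j\}$. The algebra $U=\Uqsl$ has generators $E$, $F$, $K^{\pm1}$, with relations and coproduct
\begin{gather*}
KE=q^2EK,\qquad KF=q^{-2}FK,\qquad [E,F]=\theta^{-1}\big(K-K^{-1}\big),\\
\Delta(E)=E\otimes1+K\otimes E,\qquad \Delta(F)=F\otimes K^{-1}+1\otimes F,\qquad \Delta(K)=K\otimes K.
\end{gather*}
Its Casimir element is the central element
\begin{equation}\label{Cas}
\Lambda=\theta^2EF+q^{-1}K+qK^{-1}=\theta^2FE+qK+q^{-1}K^{-1}.
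\end{equation}

\subsection{The extension process}

Let $V\subset U$ be the subspace with basis $EK^{-1}$, $F$, $K^{-1}$, $\Lambda$. One has $\Delta(V)\subseteq U\otimes V$, as will be visible in \eqref{DM}. We need the coaction $\tau_R$ of \cite[Definition~2.1]{DC} only as a linear map $V\to U\otimes V$:
\begin{equation}\label{tau}
\begin{aligned}
\tau_R\big(EK^{-1}\big)&=K^{-1}\otimes EK^{-1},\\
\tau_R(F)&=K\otimes F-q^{-3}\theta^2F^2K\otimes EK^{-1}+\big(1+q^{-2}\big)FK\otimes K^{-1}-q^{-1}FK\otimes\Lambda,\\
\tau_R\big(K^{-1}\big)&=1\otimes K^{-1}-q^{-1}\theta^2F\otimes EK^{-1},\\
\tau_R(\Lambda)&=1\otimes\Lambda.
\end{aligned}
\end{equation}

\begin{Definition}\label{def}
Put $\Lambda_\varnothing=q+q^{-1}$. For a nonempty set $A\subseteq[1;n]$ with maximum $m$, put
\[
\Lambda_A=(\alpha_{m-1}\circ\dots\circ\alpha_1)(\Lambda)\otimes1^{\otimes(n-m)},\qquad
\alpha_j=\begin{cases}1^{\otimes(j-1)}\otimes\Delta&\text{if }j\in A,\\ 1^{\otimes(j-1)}\otimes\tau_R&\text{if }j\notin A.\end{cases}
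\]
\end{Definition}

Since $\tau_R(\Lambda)=1\otimes\Lambda$, the maps $\alpha_j$ with $j<\min A$ merely move $\Lambda$ to position $\min A$. Hence this is the right extension process of \cite[Definition~2.3]{DC}, and $\Lambda_A$ involves only the tensor positions from $\min A$ to $\max A$.

\subsection{The generators as matrices}

For an invertible element $X$ of any $\K$-algebra we write
\[
\br{X}=q^{-1}X+qX^{-1}.
\]
An element $u$ of $U^{\otimes n}$ is identified with the $2\times2$ matrix $\operatorname{diag}(u,u)$, and linear maps act on matrices entrywise. If $X$ is a matrix over $U$, then $X_i$ denotes the same matrix with its entries placed in the $i$-th tensor position. Consider
\[
L=\begin{pmatrix}1&0\\ q\theta E&K\end{pmatrix},\qquad
N=\begin{pmatrix}K^{-1}&\theta F\\ 0&1\end{pmatrix},\qquad M=LN.
\]

\begin{Lemma}\label{mat}
The matrices $M^{\pm1}$ have their entries in $V$, and
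\begin{gather}
\br{M}=\Lambda,\label{CH}\\
\Delta(N)=N_2N_1,\qquad \Delta\big(M^{\pm1}\big)=(L_1M_2N_1)^{\pm1},\label{DM}\\
\tau_R\big(M^{\pm1}\big)=\big(N_1^{-1}M_2N_1\big)^{\pm1}.\label{tM}
\end{gather}
\end{Lemma}

\begin{proof}
The inverses of $L$ and $N$ are
\[
L^{-1}=\begin{pmatrix}1&0\\ -q\theta K^{-1}E&K^{-1}\end{pmatrix},\qquad
N^{-1}=\begin{pmatrix}K&-\theta KF\\ 0&1\end{pmatrix}.
\]
Multiplying out and using the two forms of \eqref{Cas}, we get
\[
M=\begin{pmatrix}K^{-1}&\theta F\\ q\theta EK^{-1}&q\Lambda-q^2K^{-1}\end{pmatrix},\qquad
M^{-1}=\begin{pmatrix}q^{-1}\Lambda-q^{-2}K^{-1}&-q^{-2}\theta F\\ -q^{-1}\theta EK^{-1}&K^{-1}\end{pmatrix},
\]
which gives \eqref{CH}. The formulas for the coproduct say that $\Delta(L)=L_1L_2$ and $\Delta(N)=N_2N_1$. As $\Delta$ is an algebra morphism, \eqref{DM} follows.

Finally, write $M=\left(\begin{smallmatrix}a&b\\ c&d\end{smallmatrix}\right)$. Then
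\[
N_1^{-1}M_2N_1=\begin{pmatrix}
1\otimes a-q^{-2}\theta F\otimes c&\ K\otimes b+q^{-2}\theta FK\otimes(a-d)-q^{-4}\theta^2F^2K\otimes c\\
K^{-1}\otimes c&1\otimes d+\theta F\otimes c
\end{pmatrix}.
\]
Since $a-d=(1+q^2)K^{-1}-q\Lambda$, comparison with \eqref{tau} shows that this is $\tau_R(M)$. The formula for $\tau_R(M^{-1})$ follows by linearity, because $M^{-1}=q^{-1}\Lambda-q^{-2}M$ and $\tau_R(\Lambda)=1\otimes\Lambda$ commutes with $N_1$.
\end{proof}

\begin{Definition}
Let $D_0=1$ and $D_i=N_i\cdots N_2N_1$. For $i\in[1;n]$ and $A=\{a_1<\dots<a_r\}\subseteq[1;n]$ we put
\[
T_i=D_{i-1}^{-1}M_iD_{i-1},\qquad T_A=T_{a_1}\cdots T_{a_r},\qquad T_\varnothing=1.
\]
\end{Definition}

\begin{Proposition}\label{main}
For every $A\subseteq[1;n]$ one has $\Lambda_A=\br{T_A}$.
\end{Proposition}

\begin{proof}
This is clear for $A=\varnothing$. Otherwise let $m=\max A$, and put $Z_j=L_j$ if $j\in A$ and $Z_j=N_j^{-1}$ if $j\notin A$. The map $\alpha_j$ does not affect the positions before $j$, and by Lemma~\ref{mat} it replaces $M_j^{\pm1}$ with $(Z_jM_{j+1}N_j)^{\pm1}$. Therefore
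\[
(\alpha_{m-1}\circ\dots\circ\alpha_1)\big(M^{\pm1}\big)=(Z_1\cdots Z_{m-1}M_mD_{m-1})^{\pm1}.
\]
Now $L_j=D_{j-1}T_jD_j^{-1}$, $N_j^{-1}=D_{j-1}D_j^{-1}$ and $M_mD_{m-1}=D_{m-1}T_m$, so the product in parentheses telescopes to $T_A$. It remains to apply $\alpha_{m-1}\circ\dots\circ\alpha_1$ to \eqref{CH}.
\end{proof}

\begin{Lemma}\label{easy}
Let $B\subseteq[1;n]$ be nonempty. Then $\Lambda_B$ commutes with $T_k$ in each of the following cases:
\begin{enumerate}\itemsep=0pt
\item[\rm(a)] $B$ has one element;
\item[\rm(b)] $k<\min B$;
\item[\rm(c)] $B=[i;j]$ is an interval and $k>j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In case (a), $\Lambda_B$ is central. In case (b), $\Lambda_B$ and $T_k$ involve disjoint tensor positions. In case (c), $\Lambda_B$ and $N_j\cdots N_i$ are the images of $\Lambda$ and $N$ under the same iterated coproduct, by \eqref{DM}, so they commute. The remaining factors of $T_k$ involve only positions outside $B$.
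\end{proof}

\section{Main results and strategy of proof}\label{s3}

The following two statements are \cite[Theorems~3.1 and~3.2]{DC}. For $A,B\subseteq[1;n]$, the notation $A\prec B$ means that $a<b$ for all $a\in A$ and $b\in B$.

\begin{Theorem}\label{T1}
If $B\subseteq A\subseteq[1;n]$, then $[\Lambda_A,\Lambda_B]=0$.
\end{Theorem}

\begin{Theorem}\label{T2}
Let $A_1,A_2,A_3,A_4\subseteq[1;n]$ be possibly empty sets with $A_i\prec A_j$ for all $i<j$. Then \eqref{star} holds for each of the pairs
\begin{alignat}{2}
A&=A_1\cup A_2\cup A_4,\qquad& B&=A_2\cup A_3;\label{p1}\\
A&=A_2\cup A_3,& B&=A_1\cup A_3\cup A_4;\label{p2}\\
A&=A_1\cup A_3\cup A_4,& B&=A_1\cup A_2\cup A_4.\label{p3}
\end{alignat}
\end{Theorem}

\begin{Remark}
In \cite{DC} the hypothesis is written $A_1\prec A_2\prec A_3\prec A_4$. When some of the sets are empty it has to be read as above, and this is how it is used in \cite[Section~7]{DC}. If only consecutive sets were compared, then taking $A_2=A_4=\varnothing$ would give \eqref{star} for all $A$ and $B$. In particular $\Lambda_{\{1,2\}}$ and $\Lambda_{\{2,3\}}$ would commute, which they do not \cite{Hu}.
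\end{Remark}

From now on we use nothing about $U$ except Proposition~\ref{main} and Lemma~\ref{easy}. We first prove an identity between brackets $\br{\,\cdot\,}$ in an arbitrary algebra. One special case of it removes the holes from an indexing set and leads to Theorem~\ref{T1}. Two further substitutions give Theorem~\ref{T2}.

\section{The fundamental identity}\label{s4}

\begin{Lemma}\label{key}
Let $X$, $Y$, $G$, $H$ be invertible elements of an associative $\K$-algebra. Assume that $\br{X}$ and $\br{Y}$ commute with all four of them, and that $\br{XY}$ commutes with $G$ and $H$. Then
\begin{align}
[\br{XY},\br{GYH}]_q&=\big(q^{-2}-q^2\big)\br{GXH}+\theta\big(\br{Y}\br{GXYH}+\br{X}\br{GH}\big),\label{k1}\\
[\br{GXH},\br{XY}]_q&=\big(q^{-2}-q^2\big)\br{GYH}+\theta\big(\br{X}\br{GXYH}+\br{GH}\br{Y}\big).\label{k2}
\end{align}
\end{Lemma}

\begin{proof}
Put $x=\br{X}$, $y=\br{Y}$ and $z=\br{XY}$. Using $X^{-1}=q^{-1}x-q^{-2}X$ and $Y^2=qyY-q^2$, and then $Y^{-1}+q^{-2}Y=q^{-1}y$, we find
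\begin{align}
[z,Y]_q&=XY^2+q^2Y^{-1}X^{-1}Y-q^{-2}YXY-X^{-1}\nonumber\\
&=\big(qyXY-q^2X\big)+\big(qx-Y^{-1}XY\big)-q^{-2}YXY-\big(q^{-1}x-q^{-2}X\big)\nonumber\\
&=\big(q^{-2}-q^2\big)X+\theta(yXY+x).\label{half}
\end{align}
Passing to the opposite algebra and replacing $(q,X,Y)$ with $(q^{-1},X^{-1},Y^{-1})$ leaves $x$, $y$ and $z$ unchanged. After an overall change of sign, it turns \eqref{half} into
\begin{equation}\label{half2}
\big[z,Y^{-1}\big]_q=\big(q^{-2}-q^2\big)X^{-1}+\theta\big(y(XY)^{-1}+x\big).
\end{equation}
Multiply \eqref{half} by $q^{-1}G$ on the left and by $H$ on the right. Multiply \eqref{half2} by $qH^{-1}$ on the left and by $G^{-1}$ on the right. As $G$ and $H$ commute with $x$, $y$ and $z$, the sum of the two results is \eqref{k1}. Finally, \eqref{k2} is \eqref{k1} in the opposite algebra, with $(Y,X,H,G)$ in place of $(X,Y,G,H)$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s5}

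\begin{Lemma}\label{holes}
Let $\varnothing\neq B\subseteq A\subseteq[1;n]$. Then $\Lambda_B$ lies in the algebra generated by the elements $\Lambda_{A\cap[i;j]}$ with $\min B\leq i\leq j\leq\max B$.
\end{Lemma}

\begin{proof}
Fix $A$, and call an element of $A\setminus B$ between $\min B$ and $\max B$ a \emph{hole} of $B$. We use induction on the number of holes. If there are none, then $B=A\cap[\min B;\max B]$ and we are done.

Otherwise choose a hole $h$ and write $B=B'\cup B''$ with $B'\prec\{h\}\prec B''$. By parts (a) and (b) of Lemma~\ref{easy}, the quadruple $(X,Y,G,H)=(T_h,T_{B''},T_{B'},1)$ satisfies the hypotheses of Lemma~\ref{key}. Then \eqref{k2} reads
\[
[\Lambda_{B'\cup\{h\}},\Lambda_{\{h\}\cup B''}]_q=\big(q^{-2}-q^2\big)\Lambda_B+\theta\big(\Lambda_{\{h\}}\Lambda_{B\cup\{h\}}+\Lambda_{B'}\Lambda_{B''}\big).
\]
Since $q^4\neq1$, we can solve for $\Lambda_B$. The six other sets in this equation are nonempty subsets of $A\cap[\min B;\max B]$ with fewer holes than $B$, so the induction hypothesis applies to them.
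\end{proof}

\begin{Proposition}\label{comm}
For $A,B\subseteq[1;n]$, the element $\Lambda_B$ commutes with $T_A$ if $A\prec B$, if $B\prec A$, or if $B\subseteq A$.
\end{Proposition}

\begin{proof}
We may assume $B\neq\varnothing$. The case $A\prec B$ is Lemma~\ref{easy}(b). Lemma~\ref{holes}, applied to $B\subseteq[1;n]$, expresses $\Lambda_B$ through the $\Lambda_{[i;j]}$ with $j\leq\max B$. So the case $B\prec A$ follows from Lemma~\ref{easy}(c).

If $B\subseteq A$, then by Lemma~\ref{holes} we may assume that $B=A\cap[i;j]$. Then $T_A=T_{A'}T_BT_{A''}$ with $A'\prec B\prec A''$. The element $\Lambda_B=\br{T_B}$ commutes with the middle factor, and it commutes with the outer factors by the first two cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition~\ref{comm}, $\Lambda_B$ commutes with $T_A$, hence with $\br{T_A}=\Lambda_A$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{s6}

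\begin{proof}
Put $W_k=T_{A_k}$, and abbreviate $\lambda_2=\Lambda_{A_2}$, $\lambda_{134}=\Lambda_{A_1\cup A_3\cup A_4}$ and so on. The ordering of the sets and Proposition~\ref{main} give $\lambda_{134}=\br{W_1W_3W_4}$, and likewise for every increasing string of indices. By Proposition~\ref{comm}, $\lambda_2$ and $\lambda_3$ commute with all the $W_k$, and $\lambda_{23}$ commutes with $W_1$ and $W_4$.

Lemma~\ref{key} therefore applies to $(X,Y,G,H)=(W_2,W_3,W_1,W_4)$. Equations \eqref{k2} and \eqref{k1} become
\begin{align*}
[\lambda_{124},\lambda_{23}]_q&=\big(q^{-2}-q^2\big)\lambda_{134}+\theta(\lambda_2\lambda_{1234}+\lambda_{14}\lambda_3),\\
[\lambda_{23},\lambda_{134}]_q&=\big(q^{-2}-q^2\big)\lambda_{124}+\theta(\lambda_3\lambda_{1234}+\lambda_2\lambda_{14}).
\end{align*}
These are the relations \eqref{star} for the pairs \eqref{p1} and \eqref{p2}.

For the last pair we take
\[
X=W_1W_3W_1^{-1},\qquad Y=W_1W_4,\qquad G=W_1W_2W_1^{-1},\qquad H=1,
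\]
so that
\[
XY=W_1W_3W_4,\qquad GY=W_1W_2W_4,\qquad GXY=W_1W_2W_3W_4.
\]
Since $W_1$ commutes with $\lambda_3$, $\lambda_2$ and $\lambda_{23}$, we have $\br{X}=\lambda_3$, $\br{G}=\lambda_2$ and $\br{GX}=\lambda_{23}$. The hypotheses of Lemma~\ref{key} again follow from Proposition~\ref{comm}:
\begin{itemize}\itemsep=0pt
\item $\br{X}=\lambda_3$ commutes with all the $W_k$;
\item $\br{Y}=\lambda_{14}$ commutes with $Y$, $XY$ and $GY$, hence with $X$ and $G$;
\item $\br{XY}=\lambda_{134}$ commutes with $XY$ and $GXY$, hence with $G$.
\end{itemize}
Equation \eqref{k1} now reads
\[
[\lambda_{134},\lambda_{124}]_q=\big(q^{-2}-q^2\big)\lambda_{23}+\theta(\lambda_{14}\lambda_{1234}+\lambda_3\lambda_2),
\]
which is \eqref{star} for the pair \eqref{p3}.
\end{proof}

\section{Higher rank $q$-Bannai--Ito relations}\label{s7}

To obtain the companion results of \cite[Section~8]{DC}, we only have to change the matrices $L$ and $N$. Assume that $\K$ contains $q^{1/2}$. The algebra $\ospq$ is generated by $A_\pm$, $K^{\pm1}$ and an involution $P$ that commutes with $K$ and anticommutes with $A_\pm$, subject to
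\[
KA_\pm K^{-1}=q^{\pm1/2}A_\pm,\qquad A_+A_-+A_-A_+=\frac{K^2-K^{-2}}{q^{1/2}-q^{-1/2}}.
\]
The elements $K$ and $P$ are grouplike, and $\Delta(A_\pm)=A_\pm\otimes KP+K^{-1}\otimes A_\pm$. The Casimir element is
\[
\Gamma^q=\big({-A_+A_-}+\theta^{-1}\big(q^{-1/2}K^2-q^{1/2}K^{-2}\big)\big)P.
\]
The space $V$ is now spanned by $A_\pm K$, $K^2P$ and $\Gamma^q$, and
\begin{align*}
\tau_R(A_-K)&=K^2P\otimes A_-K,\\
\tau_R(A_+K)&=K^{-2}P\otimes A_+K+q^{-1/2}\theta A_+^2P\otimes A_-K\\
&\quad+A_+K^{-1}P\otimes\big(\big(1-q^{-1}\big)K^2P+q^{-1/2}\theta\Gamma^q\big),\\
\tau_R\big(K^2P\big)&=1\otimes K^2P-\theta A_+K\otimes A_-K,\\
\tau_R(\Gamma^q)&=1\otimes\Gamma^q.
\end{align*}
The generators $\Gamma^q_A$ are given by Definition~\ref{def} with $\Gamma^q$ in place of $\Lambda$, and $\Gamma^q_\varnothing=-(q^{1/2}+q^{-1/2})^{-1}$.

\begin{Theorem}
If $B\subseteq A\subseteq[1;n]$, then $[\Gamma^q_A,\Gamma^q_B]=0$. For the pairs $(A,B)$ of Theorem~{\rm\ref{T2}} one has
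\[
q^{1/2}\Gamma^q_A\Gamma^q_B+q^{-1/2}\Gamma^q_B\Gamma^q_A=\Gamma^q_{(A\cup B)\setminus(A\cap B)}+\big(q^{1/2}+q^{-1/2}\big)\big(\Gamma^q_{A\cap B}\Gamma^q_{A\cup B}+\Gamma^q_{A\setminus B}\Gamma^q_{B\setminus A}\big).
\]
\end{Theorem}

\begin{proof}
Take
\[
L=\begin{pmatrix}1&0\\ -q\theta A_-K^{-1}P&K^{-2}P\end{pmatrix},\qquad
N=\begin{pmatrix}K^2P&A_+K\\ 0&1\end{pmatrix},\qquad M=LN=\begin{pmatrix}a&b\\ c&d\end{pmatrix}.
\]
As before, $\Delta(L)=L_1L_2$ and $\Delta(N)=N_2N_1$. Multiplying out gives
\[
M=\begin{pmatrix}K^2P&A_+K\\ -q\theta A_-K&q^{1/2}\theta\Gamma^q+qK^2P\end{pmatrix},\qquad
M^{-1}=\begin{pmatrix}q^{-1}K^2P-q^{-1/2}\theta\Gamma^q&q^{-1}A_+K\\ -\theta A_-K&K^2P\end{pmatrix},
\]
and shows that $N_1^{-1}M_2N_1$ equals
\[
\begin{pmatrix}
1\otimes a+q^{-1}A_+K\otimes c&\ K^{-2}P\otimes b+q^{-1}A_+K^{-1}P\otimes(d-a)-q^{-3/2}A_+^2P\otimes c\\
K^2P\otimes c&1\otimes d+A_+K\otimes c
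\end{pmatrix}=\tau_R(M).
\]
Adjoin a square root $\mathrm{i}$ of $-1$ to $\K$ if necessary, and put $p=\mathrm{i}q^{1/2}$ and $\kappa=-\mathrm{i}\theta$. Then $p^{-1}M+pM^{-1}=\kappa\Gamma^q$, $p+p^{-1}=\kappa\Gamma^q_\varnothing$ and $p^4\neq1$. Thus Lemma~\ref{mat} holds with $(p,\kappa\Gamma^q)$ in place of $(q,\Lambda)$, and the proofs that follow it apply unchanged. Hence the elements $\kappa\Gamma^q_A$ satisfy Theorems~\ref{T1} and~\ref{T2} with parameter $p$. Since
\[
[X,Y]_p=\mathrm{i}\big(q^{1/2}XY+q^{-1/2}YX\big),\qquad p^{-2}-p^2=\mathrm{i}\kappa,\qquad p-p^{-1}=\mathrm{i}\big(q^{1/2}+q^{-1/2}\big),
\]
dividing \eqref{star} by $\mathrm{i}\kappa^2$ gives the stated relation.
\end{proof}

\section{Conclusions and outlook}

The quantum group enters the proof only in Section~\ref{s2}. Theorems~\ref{T1} and~\ref{T2} therefore hold for the elements $\Lambda_A=\br{T_A}$ built from any invertible $T_1,\dots,T_n$, in any algebra, that satisfy the three commutation rules of Lemma~\ref{easy}. Apart from $q^2\neq1$, which is needed to define $U$, the hypothesis $q^4\neq1$ is used only in Lemma~\ref{holes}. We have not addressed the question, raised in \cite{DC}, of which pairs $(A,B)$ satisfy \eqref{star}. Formula \eqref{intro} may be a convenient starting point for it.

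\end{document}
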